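\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Carleson-type operators with fractional monomial phases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo \cite{Guo} showed that the Hilbert transform, maximally modulated by a fractional monomial, is bounded on $L^p$. We give a short proof. After one substitution the phase in the $TT^*$ kernel is strictly convex or concave, and a single application of van der Corput's lemma replaces the case analysis of earlier proofs. The argument treats all real exponents other than $0$ and $1$ at once. It also gives the optimal $L^2$ decay of the dyadic pieces, and bounds that are uniform in the exponent. For the exponents $0$ and $1$ we quote, as Guo does, the theorems of M.~Riesz and of Carleson and Hunt.
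\end{abstract}

\section{Introduction}

For a real exponent $\epsilon$ and a Schwartz function $f$ on $\R$, let
\begin{align}
\mathcal{C}^{even}_\epsilon f(x)&:=\sup_{A\in\R}\left|\int_\R e^{iA|y|^\epsilon}f(x-y)\frac{dy}{y}\right|,\\
\mathcal{C}^{odd}_\epsilon f(x)&:=\sup_{A\in\R}\left|\int_\R e^{iA\sgn(y)|y|^\epsilon}f(x-y)\frac{dy}{y}\right|.
\end{align}
The integrals are limits of integrals over $a<|y|<b$ as $a\to0$ and $b\to\infty$.\footnote{On $|y|<1$, replacing $f(x-y)$ by $f(x)$ produces an absolutely integrable error. What remains is zero in the even case, and $2if(x)\int_a^1\sin(Ay^\epsilon)\,dy/y$ in the odd case. For $\epsilon\ne0$ this converges, by the substitution $t=y^\epsilon$.} Our aim is a simpler proof of the following result.

\begin{thm}[Guo \cite{Guo}]\label{main}
Let $1<p<\infty$. For all real $\epsilon_1\neq1$ and $\epsilon_2\neq0$,
\begin{equation}
\|\mathcal{C}^{even}_{\epsilon_1}f\|_p\le C_{p,\epsilon_1}\|f\|_p
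\qquad\text{and}\qquad
\|\mathcal{C}^{odd}_{\epsilon_2}f\|_p\le C_{p,\epsilon_2}\|f\|_p.
\end{equation}
\end{thm}

\begin{rem}\label{classical}
Neither excluded exponent can be allowed \cite[Remark 1.2]{Guo}. Two of the admissible ones are classical. The case $\epsilon_1=0$ is M.~Riesz's theorem on the Hilbert transform, and the case $\epsilon_2=1$ is exactly the Carleson--Hunt theorem on the line \cite{Car,Hunt}. We quote these two cases, as \cite{Guo} does. We offer no new proof of the Carleson--Hunt theorem, and it is not used for any other exponent.
\end{rem}

We recall the earlier proofs. Stein and Wainger \cite{SW} bounded the maximal operator for polynomial phases without a linear term, and every proof discussed in this paragraph, as well as ours, follows their outline. Where the phase is small, the operator is compared with a truncated Hilbert transform. The rest is cut into dyadic pieces, which are shown to decay by a $TT^*$ argument. For monomials, the main work is to estimate an oscillatory integral with phase
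\begin{equation}\label{oldphase}
Ay^\epsilon-B(y-s)^\epsilon,
\end{equation}
where $A$ and $B$ are unrelated. The derivatives of \eqref{oldphase} are differences of two terms which may cancel. Guo \cite{Guo} deals with this by distinguishing cases according to the sizes of $A/B$ and $s$, and by removing an exceptional set of $y$, whose measure is estimated separately. Guo, Pierce, Roos and Yung \cite[Section 4]{GPRY} treat sums of two monomials, and observe that the Hardy--Littlewood maximal function suffices to finish the $TT^*$ argument. The shortest treatment known to us is due to Guo, Hickman, Lie and Roos \cite[Lemma 2.2]{GHLR}, who assume $\epsilon>0$, $\epsilon\ne1,2$, and allow an extra linear term. They set small $s$ aside and use a determinant to show that two consecutive derivatives cannot both be small. One then has to divide the range of integration according to which derivative is large. Yu and Li \cite[Section 2]{YL} carry this out for a class of convex phases that includes all $\epsilon>1$. A different approach, by Gabor frames, is due to Lie \cite{Lie}.

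Our observation is that the cancellation disappears in the variable $t=y^\epsilon$. The first term of \eqref{oldphase} becomes linear, and
\begin{equation}\label{idea}
\frac{d^2}{dt^2}\Big(At-B(t^{1/\epsilon}-s)^\epsilon\Big)
=\Big(\frac1\epsilon-1\Big)\,B\,s\;t^{1/\epsilon-2}\,(t^{1/\epsilon}-s)^{\epsilon-2}.
\end{equation}
This is a single product, and it does not involve $A$. The second derivative test therefore applies on the whole range of integration, for every $s\neq0$ and every ratio $A/B$. There is no threshold for $s$, no exceptional set, no comparison of derivatives of different orders and no subdivision. Sharp cutoffs suffice, and negative exponents need no separate argument.

The substitution itself is familiar: see \cite[Section 4]{GPRY} and \cite[Section 3]{FKL} for other uses of it in this circle of problems. We have not seen it applied inside the $TT^*$ kernel. The factor $s$ in \eqref{idea} expresses the same non-degeneracy as the determinant in \cite{GHLR}. The resulting kernel bound, of size $|s|^{-1/2}$, is analogous to the one in Carleson's work on the Schr\"odinger maximal function \cite{Car2}.

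\subsection{Uniform estimates}

The proof displays the dependence on $\epsilon$, and so gives the following with no further work.

\begin{thm}\label{uniform}
Let $1<p<\infty$ and $\delta>0$. For all $\epsilon\neq1$ with $|\epsilon|\ge\delta$,
\begin{equation}
\|\mathcal{C}^{even}_\epsilon f\|_p+\|\mathcal{C}^{odd}_\epsilon f\|_p
\le C_{p,\delta}\log\Big(2+\frac1{|\epsilon-1|}\Big)\|f\|_p.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.3]{Guo}, which concerns $p=2$ and $|\epsilon-1|>\delta$, and is proved there by a second decomposition.

\medskip
\noindent{\bf Organisation of the paper.} Section \ref{sec2} contains the proof of Theorem \ref{main}. In Section \ref{sec3} we read off Theorem \ref{uniform}.

\medskip
\noindent{\bf Notations and standard facts.} The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $p$ and on an upper bound for $1/|\epsilon|$. We write $M$ for the centred Hardy--Littlewood maximal operator, and
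\[
H^*f(x):=\sup_{0<a<b}\Big|\int_{a<|y|<b}f(x-y)\frac{dy}{y}\Big|.
\]
Besides the Riesz--Thorin theorem, we use two textbook facts.
\begin{itemize}
\item[(a)] $M$ and $H^*$ are bounded on $L^p$ for $1<p<\infty$. If $\Phi\ge0$ is even and non-increasing on $(0,\infty)$, then $\Phi*|g|\le\|\Phi\|_1Mg$. See \cite[Chapters 2 and 5]{Gra}.
\item[(b)] Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: if $\phi$ and $w$ are smooth on a compact interval $J$, with $\phi$ real and $|\phi''|\ge m>0$, then for all $\lambda>0$
\[
\Big|\int_Je^{i\lambda\phi}w\Big|\le C(\lambda m)^{-1/2}\Big(\sup_J|w|+\int_J|w'|\Big),
\]
where $C$ is an absolute constant.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{sec2}

By Remark \ref{classical} we may assume $\epsilon\notin\{0,1\}$. Let $\mathcal C$ denote either $\mathcal{C}^{even}_\epsilon$ or $\mathcal{C}^{odd}_\epsilon$, and put
\[
\beta:=1/\epsilon,\qquad c:=2^{|\beta|},\qquad \kappa:=|\beta-1|>0.
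\]
The first subsection reduces the theorem to a decay estimate for one dyadic piece. The second proves that estimate.

\subsection{Strategy of the proof}

For $r>0$, the set $I_r:=\{y>0:1\le(y/r)^\epsilon\le2\}$ is a compact interval contained in $[r/c,cr]$. Hence
\begin{equation}\label{trivial}
\int_{|y|\in I_r}|f(x-y)|\frac{dy}{|y|}\le2c^2Mf(x).
\end{equation}
Given $\lambda\ge1$, define
\begin{equation}
k_r(y):=e^{i\lambda(y/r)^\epsilon}\,\frac{\one_{I_r}(y)}{y},
\qquad S_\lambda f:=\sup_{r>0}|k_r*f|.
\end{equation}

\begin{lem}\label{pointwise}
Let $f$ be a real-valued Schwartz function and let $\tilde f(x):=f(-x)$. Then
\[
\mathcal Cf(x)\lesssim H^*f(x)+Mf(x)+\sum_{j\ge0}\big(S_{2^j}f(x)+S_{2^j}\tilde f(-x)\big).
\]
\end{lem}

\begin{proof}
The integral with $A=0$ is bounded by $H^*f(x)$. Fix $A\ne0$ and write $t=|A||y|^\epsilon$. On each half-line the modulating factor is either $e^{it}$ or $e^{-it}$. Let $E_j:=\{y\neq0:2^j\le t\le2^{j+1}\}$ and $r_j:=(2^j/|A|)^\beta$, so that
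\[
t=2^j(|y|/r_j)^\epsilon\qquad\text{and}\qquad E_j=\{y:|y|\in I_{r_j}\}.
\]
Whatever the sign of $\epsilon$, the sets $\bigcup_{|j|\le N}E_j$ are symmetric annuli which exhaust $\R\setminus\{0\}$. It suffices to bound the integral over them, uniformly in $N$.

For $j\ge0$, the integrals over the two halves of $E_j$ are, up to sign and complex conjugation, $k_{r_j}*f(x)$ and $k_{r_j}*\tilde f(-x)$ with $\lambda=2^j$. For $j<0$, we replace $e^{\pm it}$ by $1$ on $E_j$. By \eqref{trivial} the error is $\lesssim2^jMf(x)$, which is summable. What is left is the integral of $f(x-y)/y$ over the annulus $\bigcup_{-N\le j<0}E_j$, and its modulus is at most $H^*f(x)$.
\end{proof}

\begin{prop}\label{decay}
For each $1<p<\infty$ there is $\sigma=\sigma(p)>0$, with $\sigma(2)=1/4$, such that for all $\lambda\ge1$
\[
\|S_\lambda f\|_p\lesssim\min\{1,(\kappa\lambda)^{-\sigma}\}\,\|f\|_p.
\]
\end{prop}

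Applying the lemma and the proposition to the real and imaginary parts of $f$, we obtain
\begin{equation}\label{total}
\|\mathcal Cf\|_p\lesssim\Big(1+\sum_{j\ge0}\min\{1,(\kappa2^j)^{-\sigma}\}\Big)\|f\|_p.
\end{equation}
The series converges, so Theorem \ref{main} follows from Proposition \ref{decay}.

We now linearise. Since $k_r*f(x)$ is continuous in $r$, the supremum defining $S_\lambda f$ may be taken over rational $r$. By monotone convergence, it is enough to prove the proposition for
\[
Tf(x):=(k_{r(x)}*f)(x),
\]
uniformly over measurable functions $r:\R\to(0,\infty)$ with finitely many values. By \eqref{trivial} we have $|Tf|\lesssim Mf$, so $\|T\|_{q\to q}\lesssim_q1$ for every $1<q<\infty$. By the Riesz--Thorin theorem, it remains to show that
\begin{equation}\label{L2}
\|T\|_{2\to2}\lesssim(\kappa\lambda)^{-1/4}.
\end{equation}

\subsection{Proof of Proposition \ref{decay} for $p=2$}

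\subsubsection{The kernel of $TT^*$}

The adjoint of $T$ is $T^*g(z)=\int\overline{k_{r(x)}(x-z)}\,g(x)\,dx$. Therefore
\begin{equation}\label{TT}
\|T^*g\|_2^2=\iint K_{r(x),r(x')}(x-x')\,\overline{g(x)}\,g(x')\,dx\,dx',
\end{equation}
where
\[
K_{R,r}(s):=\int_\R k_R(y)\,\overline{k_r(y-s)}\,dy.
\]

\begin{lem}\label{kernel}
For $0<r\le R$ and $s\neq0$,
\[
|K_{R,r}(s)|\lesssim(\kappa\lambda)^{-1/2}\,\Phi_R(s),
\qquad\text{where}\quad\Phi_R(s):=\frac{\one_{[-cR,cR]}(s)}{\sqrt{R|s|}}.
\]
\end{lem}

Since $K_{r,R}(-s)=\overline{K_{R,r}(s)}$, the modulus of the integrand in \eqref{TT} is symmetric in $x$ and $x'$. At the cost of a factor $2$, we may thus restrict to $r(x')\le r(x)$. As $\|\Phi_R\|_1=4\sqrt c$ for every $R$, the lemma and (a) give
\[
(\kappa\lambda)^{1/2}\,\|T^*g\|_2^2\lesssim\int|g(x)|\,(\Phi_{r(x)}*|g|)(x)\,dx
\lesssim\int|g|\,Mg\lesssim\|g\|_2^2.
\]
This is \eqref{L2}.

\subsubsection{Proof of Lemma \ref{kernel}}

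Since $K_{R,r}(s)=R^{-1}K_{1,r/R}(s/R)$, we may assume $r\le R=1$. The integrand vanishes unless $y$ and $y-s$ both lie in $(0,c]$, so $K_{1,r}(s)=0$ for $|s|>c$.

Substitute $y=t^\beta$ and write $u(t):=t^\beta-s$. Then
\begin{equation}
K_{1,r}(s)=|\beta|\int_Je^{i\lambda\phi(t)}\frac{dt}{t\,u(t)},
\qquad\phi(t):=t-r^{-\epsilon}u(t)^\epsilon.
\end{equation}
Here $J:=\{t\in[1,2]:u(t)\in I_r\}$ is a compact interval, possibly empty, because $u$ is monotone. Using $\beta\epsilon=1$, we compute on $J$
\[
\phi'(t)=1-r^{-\epsilon}(1-st^{-\beta})^{\epsilon-1},
\qquad
\phi''(t)=(\beta-1)\,s\,\Big(\frac{u(t)}r\Big)^\epsilon\,\frac{t^{\beta-2}}{u(t)^2}.
\]
On $J$ we have $1\le t\le2$, $(u/r)^\epsilon\ge1$ and $r/c\le u\le cr$. Hence
\[
|\phi''|\gtrsim\kappa|s|\,r^{-2}\qquad\text{throughout }J.
\]
The amplitude $w=1/(tu)$ is the product of two positive monotone functions, bounded by $1$ and $c/r$ respectively. So $\sup_J|w|+\int_J|w'|\le3c/r$, and (b) yields
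\[
|K_{1,r}(s)|\lesssim\big(\lambda\kappa|s|\,r^{-2}\big)^{-1/2}\,r^{-1}=(\kappa\lambda|s|)^{-1/2}.
\]
This proves Lemma \ref{kernel}, and with it Proposition \ref{decay} and Theorem \ref{main}. \qed

\begin{rem}
The exponent $1/4$ is optimal, as a wave packet example in the style of \cite{DK} shows. In this remark constants may depend on $\epsilon$. Let $\ell=\eta\lambda^{-1/2}$ with $\eta>0$ small, and let $f(z)=e^{3i\epsilon\lambda z/2}\one_{[0,\ell]}(z)$. For $x\in[3/4,5/4]$, choose $r$ with $(x/r)^\epsilon=3x/2$. Then $x-z\in I_r$ for all $z\in[0,\ell]$. The phase of $k_r(x-z)f(z)$ is stationary at $z=0$ and has second derivative $O(\lambda)$, so it varies by $O(\eta^2)$ on $[0,\ell]$. Thus $S_\lambda f(x)\gtrsim\ell$, and $\|S_\lambda f\|_2\gtrsim\lambda^{-1/4}\|f\|_2$.
\end{rem}

\section{Proof of Theorem \ref{uniform}}\label{sec3}

If $|\epsilon|\ge\delta$, the implicit constant in \eqref{total} depends only on $p$ and $\delta$. At most $1+\log_2(1+1/\kappa)$ indices $j\ge0$ satisfy $\kappa2^j<1$, and the other terms of the series sum to at most $(1-2^{-\sigma})^{-1}$. Since
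\[
\frac1\kappa=\frac{|\epsilon|}{|\epsilon-1|}\le1+\frac1{|\epsilon-1|},
\]
the theorem follows. \qed

\end{document}
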